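# A short proof that nilpotent Lie groups with left-invariant complex structure are biholomorphic to $\mathbb C^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasegawa, Rollenske, Sillari, Tomassini and Wehler proved that a simply connected nilpotent Lie group with a left-invariant complex structure is biholomorphic to $\mathbb C^n$ by a polynomial map. Their proof relies on theorems of real and complex algebraic geometry about injective polynomial maps. We give a short proof that uses only the Baker–Campbell–Hausdorff formula. If the group is $s$-step nilpotent, the biholomorphism and its inverse are each obtained by iterating an explicit map $s$ times. A variant gives a biholomorphism of degree at most $s$, and this bound is optimal.

## 1. Introduction

Let $G$ be a simply connected $s$-step nilpotent Lie group of dimension $2n$, with Lie algebra $\mathfrak g$. A left-invariant complex structure on $G$ is given by a linear map $J\colon\mathfrak g\to\mathfrak g$ with $J^2=-1$ whose eigenspaces
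$$\mathfrak g^{1,0}=\{v-iJv: v\in\mathfrak g\},\qquad \mathfrak g^{0,1}=\{v+iJv: v\in\mathfrak g\}$$
are subalgebras of $\mathfrak g_{\mathbb C}$. For $z\in\mathfrak g_{\mathbb C}$ we write $z=z^{1,0}+z^{0,1}$.

We use one standard fact [CG, §1.2]. On a finite-dimensional real or complex nilpotent Lie algebra, the Baker–Campbell–Hausdorff series
$$x*y=x+y+\tfrac12[x,y]+\cdots$$
is a finite sum, in which all terms after $x+y$ are rational multiples of iterated brackets. It defines a group law with identity $0$ and inverse $-x$, and $\exp\colon(\mathfrak g,*)\to G$ is an isomorphism of Lie groups. In particular, $*$ is polynomial and every subalgebra is a subgroup.

We identify $G$ with $(\mathfrak g,*)$, so "polynomial" means polynomial in exponential coordinates. Define two self-maps of $\mathfrak g_{\mathbb C}$ by
$$S(z)=z*(-z^{0,1}),\qquad R(u+iv)=(u+iv)*(Jv-iv)\quad(u,v\in\mathfrak g),$$
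and write $S^s$, $R^s$ for their $s$-fold iterates.

**Theorem 1.** *The polynomial map $\Phi=S^s|_{\mathfrak g}$ is a biholomorphism from $(G,J)$ onto $\mathfrak g^{1,0}\cong\mathbb C^n$. Its inverse is the polynomial map $R^s|_{\mathfrak g^{1,0}}$. In particular, the universal cover of a complex nilmanifold $(\Gamma\backslash G,J)$ of complex dimension $n$ is biholomorphic to $\mathbb C^n$.*

### Previous results

Hasegawa [H] conjectured that $(G,J)\cong\mathbb C^n$. Kanda [Kan] proved this, with polynomial maps in both directions, for nilpotent complex structures.

The general case is the main theorem of Hasegawa, Rollenske, Sillari, Tomassini and Wehler [HRSTW]. That paper joins independent work of Hasegawa–Sillari–Tomassini and of Wehler [W]. (We rely on [HRSTW] for the content of [W].) It shows that a local biholomorphism $G\to G_{\mathbb C}/G^{0,1}\cong\mathbb C^n$ constructed by Snow [S] is polynomial and bijective. The proof uses:

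1. Snow's results, or the Ax–Grothendieck theorem, to identify $G_{\mathbb C}/G^{0,1}$ with $\mathbb C^n$;
2. the Nullstellensatz, and the theorem that an injective complex polynomial self-map with nonzero constant Jacobian has a polynomial inverse [BCW], to show that Snow's map is polynomial;
3. the theorem of Białynicki-Birula and Rosenlicht [BR] that an injective polynomial self-map of $\mathbb R^m$ is surjective, to show that Snow's map is onto.

Starting from this theorem, Hasegawa, Sillari and Tomassini [HST, §3] showed that the inverse is also polynomial, and that left translations become polynomial automorphisms of $\mathbb C^n$ of degree at most $s^{2n}$. The paper [HRSTW] reports the bound $2s$ for the degree of Snow's map, obtained from [W], and gives an example in which the degree exceeds $s$.

### What is new

Our main contribution is the proof of Theorem 1 in Section 2, together with the closed formulas for $\Phi$ and $\Phi^{-1}$. The map $\Phi$ is Snow's map, and the idea of using cosets of $G^{0,1}$ is his. We replace all three ingredients above, and the separate argument for the inverse, by one lemma whose proof takes a few lines. No algebraic geometry, quotient manifold or $\bar\partial$-equation is needed.

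Successive correction along a central series is a classical technique. It underlies Malcev coordinates [CG, §1.2]. A version for two subalgebras, assuming that the splitting is compatible with the filtration, appears in [Kar, §2]. That assumption can fail here, because $J$ need not preserve the lower central series. Our observation is that the correction process terminates without it. We do not claim the resulting group factorisation as new: it also follows from the classical closedness of unipotent orbits, which we do not use.

The same method improves the known degree bounds.

**Theorem 2.** *There is a polynomial biholomorphism $\Psi\colon(G,J)\to\mathbb C^n$ of degree at most $s$, with polynomial inverse, which conjugates every left translation to a holomorphic polynomial automorphism of degree at most $\max(1,s-1)$. For every $s\ge1$ there is an $s$-step example $(G,J)$ with no polynomial biholomorphism onto $\mathbb C^n$ of degree less than $s$.*

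Theorem 2 is proved in Section 3 and is not needed for Theorem 1.

## 2. Proof of Theorem 1

Let $\mathfrak n$ be a real $s$-step nilpotent Lie algebra. Its lower central series is $\mathfrak n_1=\mathfrak n$, $\mathfrak n_{k+1}=[\mathfrak n,\mathfrak n_k]$, so $\mathfrak n_{s+1}=0$. For $x,y\in\mathfrak n$ and $c,d\in\mathfrak n_k$ we have
$$(x+c)*(y+d)\equiv (x*y)+c+d \pmod{\mathfrak n_{k+1}},\tag{1}$$
because every bracket involving $c$ or $d$ lies in $\mathfrak n_{k+1}$.

**Lemma.** *Suppose that $\mathfrak n=\mathfrak a\oplus\mathfrak b$ as a vector space, where $\mathfrak a$ and $\mathfrak b$ are subalgebras. Let $q$ be the projection onto $\mathfrak b$ along $\mathfrak a$, and put $T(z)=z*(-qz)$. Then each coset $z*\mathfrak b$ meets $\mathfrak a$ in exactly one point, namely $T^s(z)$.*

*Proof.* Let $z=x+c$ with $x\in\mathfrak a$ and $c\in\mathfrak n_k$. Put $y=c-qc\in\mathfrak a$. Then $-qz=y-c$, so (1) gives
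$$T(z)=(x+c)*(y-c)\equiv x*y\pmod{\mathfrak n_{k+1}}.$$
Since $x*y\in\mathfrak a$, this shows that $T$ maps $\mathfrak a+\mathfrak n_k$ into $\mathfrak a+\mathfrak n_{k+1}$. Hence $T^s$ maps $\mathfrak n$ into $\mathfrak a$. By its definition, $T$ maps each coset $z*\mathfrak b$ into itself, so $T^s(z)\in\mathfrak a\cap(z*\mathfrak b)$.

If $x,x'\in\mathfrak a$ lie in the same coset, then $(-x)*x'\in\mathfrak a\cap\mathfrak b=0$, so $x=x'$. $\square$

*Proof of Theorem 1.* Take $\mathfrak n=\mathfrak g_{\mathbb C}$, regarded as a real Lie algebra, and $\mathfrak b=\mathfrak g^{0,1}$.

**Bijectivity.** Both $\mathfrak g^{1,0}$ and $\mathfrak g$ are real subalgebras complementary to $\mathfrak b$. For $\mathfrak g$ this follows from $\mathfrak g\cap\mathfrak b=0$ and
$$u+iv=(u+Jv)+i(v+iJv).$$
The map $T$ of the Lemma is $S$ when $\mathfrak a=\mathfrak g^{1,0}$, and $R$ when $\mathfrak a=\mathfrak g$. So each coset $z*\mathfrak b$ contains exactly one point of $\mathfrak g^{1,0}$, namely $S^s(z)$, and exactly one point of $\mathfrak g$, namely $R^s(z)$. Therefore
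$$\Phi=S^s\colon\mathfrak g\to\mathfrak g^{1,0}\qquad\text{and}\qquad R^s\colon\mathfrak g^{1,0}\to\mathfrak g$$
are mutually inverse. Both are real polynomial maps, so $\Phi$ is a diffeomorphism.

**Holomorphy.** Fix $x\in\mathfrak g$ and put $f(z)=S^s(x*z)$ for $z\in\mathfrak g_{\mathbb C}$. This is a complex polynomial map, since $z\mapsto z^{0,1}$ is complex linear. It is constant on $\mathfrak b$, since $S^s$ is constant on cosets. Thus $df_0$ is complex linear and vanishes on each vector $v+iJv$ with $v\in\mathfrak g$. This gives
$$df_0(Jv)=i\,df_0(v)\qquad(v\in\mathfrak g).$$
On $\mathfrak g$ we have $f=\Phi\circ L_x$, where $L_x$ is left translation by $x$. Since $J$ is left-invariant, it follows that $d\Phi_x\circ J=i\,d\Phi_x$. So $\Phi$ is a holomorphic diffeomorphism, hence a biholomorphism.

The last assertion holds because $(G,J)$ is the universal cover of $(\Gamma\backslash G,J)$. $\square$

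## 3. The optimal degree: proof of Theorem 2

Keep $\mathfrak n=\mathfrak g_{\mathbb C}$ and $\mathfrak b=\mathfrak g^{0,1}$. We replace $\mathfrak g^{1,0}$ by a linear complement of $\mathfrak b$ adapted to the lower central series. Adapted complements are a standard way to parametrise cosets in nilpotent groups; compare [CG, §1.2] and [BB].

### Construction

For each $k$, choose a complex linear complement $V_k$ of $(\mathfrak b\cap\mathfrak n_k)+\mathfrak n_{k+1}$ in $\mathfrak n_k$. By descending induction,
$$\mathfrak n_k=(\mathfrak b\cap\mathfrak n_k)\oplus V_k\oplus\dots\oplus V_s.$$
Hence $V=V_1\oplus\dots\oplus V_s\cong\mathbb C^n$ is a complement of $\mathfrak b$. The projection $q$ onto $\mathfrak b$ along $V$ is complex linear and preserves every $\mathfrak n_k$. Put $T(z)=z*(-qz)$.

Although $V$ need not be a subalgebra, each coset $z*\mathfrak b$ still meets $V$ exactly in the point $T^s(z)$. To see this, apply $q$ to the congruence $z*c\equiv z+c$, which is a special case of (1). We get
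$$q(z*c)\equiv qz+c\pmod{\mathfrak n_{k+1}}\qquad(z\in\mathfrak n,\ c\in\mathfrak b\cap\mathfrak n_k).\tag{2}$$
Taking $c=-qz$ shows that $qz\in\mathfrak n_k$ implies $qT(z)\in\mathfrak n_{k+1}$. So $qT^s(z)=0$, that is, $T^s(z)\in V$.

For uniqueness, suppose that $z$ and $z*c$ both lie in $V$, with $c\in\mathfrak b$. By (2), $c\in\mathfrak n_k$ implies $c\in\mathfrak n_{k+1}$. Hence $c=0$.

The proof of Theorem 1 now applies with $V$ and $T$ in place of $\mathfrak g^{1,0}$ and $S$. It shows that $\Psi=T^s|_{\mathfrak g}$ is a biholomorphism from $(G,J)$ onto $V$, with polynomial inverse $R^s|_V$.

### Degrees

Call a polynomial map $F$ from a complex vector space to $\mathfrak n$ *filtered* if $F=F_1+\dots+F_s$, where $F_j$ is homogeneous of degree $j$ and takes values in $\mathfrak n_j$. Since $[\mathfrak n_j,\mathfrak n_k]\subset\mathfrak n_{j+k}$, filtered maps are closed under linear combinations and pointwise brackets, and hence under $*$. They are also closed under $F\mapsto q\circ F$. So $T^s\circ F$ is filtered whenever $F$ is.

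Taking $F=\mathrm{id}$ gives $\deg\Psi\le s$. Taking $F(x,w)=x*w$ on $\mathfrak n\times V$ shows that
$$A(x,w)=T^s(x*w)$$
is a complex polynomial map of total degree at most $s$. Since $A(0,w)=w$, every monomial of $A(x,w)-w$ involves a coordinate of $x$. Thus $A$ has degree at most $\max(1,s-1)$ in $w$.

Finally, $w$ and $\Psi^{-1}(w)$ lie in the same coset of $\mathfrak b$. Hence $\Psi\circ L_x\circ\Psi^{-1}=A(x,\cdot)$ for $x\in\mathfrak g$, and the inverse of this map is $A(-x,\cdot)$.

### Sharpness

Define $N\colon\mathbb C^s\to\mathbb C^s$ by $Ne_j=e_{j+1}$ for $j<s$ and $Ne_s=0$. Let $G=\mathbb C\times\mathbb C^s$ with the product
$$(z,w)(z',w')=(z+z',\,w+e^{tN}w'),\qquad t=\operatorname{Re}z.$$
This group is $s$-step nilpotent, since $N^{s-1}\neq0=N^s$. Left translations are complex affine, so the standard complex structure is left-invariant. The exponential map is
$$\exp(z,v)=\Big(z,\ \sum_{j=1}^{s}\frac{t^{j-1}}{j!}N^{j-1}v\Big).$$
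For a holomorphic function $f$ on $G$, the chain rule gives
$$\frac{\partial(f\circ\exp)}{\partial v_1}(z,0)=\sum_{j=1}^s\frac{t^{j-1}}{j!}\,\frac{\partial f}{\partial w_j}(z,0).$$
Differentiating $s-1$ times with respect to $\bar z$, we obtain
$$\frac{\partial^s(f\circ\exp)}{\partial\bar z^{\,s-1}\,\partial v_1}(z,0)=\frac1{2^{s-1}s}\,\frac{\partial f}{\partial w_s}(z,0).$$
If $f\circ\exp$ is a polynomial of degree less than $s$, the left side vanishes. So the differential at the origin of any holomorphic map $G\to\mathbb C^{s+1}$ of degree less than $s$ annihilates $\partial/\partial w_s$. Such a map is not a biholomorphism. $\square$
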